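# Time analyticity and backward uniqueness for the homogeneous Boltzmann equation without angular cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the state of a spatially homogeneous gas with long-range interactions determines its past. For every inverse power law, hard or soft, each smooth and rapidly decreasing solution of the Boltzmann equation is real analytic in time, however far it is from equilibrium. Backward uniqueness and a Hölder stability estimate follow. For hard potentials, backward uniqueness extends to all weak solutions of finite energy and entropy. For Maxwellian molecules we prove a local version, which needs neither a density, nor finite energy, nor a lower bound on the kernel: if the characteristic functions of two solutions agree on a ball centred at the origin at one time, they agree on the same ball at all earlier times. As an application, equilibrium is never reached in finite time in any of these settings.

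## 1 Introduction

In a rarefied gas whose state does not depend on position, the velocities at time $t$ have a probability density $f(t,\cdot)$ on $\mathbb R^3$. Binary elastic collisions make it evolve according to the homogeneous Boltzmann equation

$$
\partial_t f=Q(f,f),\qquad Q(u,h)(v):=\int_{\mathbb R^3}\!\int |v-a|^\gamma\,[u(a')h(v')-u(a)h(v)]\,d\Omega\,da. \tag{1}
$$

Here $a$ is the velocity of the collision partner. The relative velocity, always denoted by $z:=v-a$, is split as $z=z^++z^-$, with

$$
z^+\perp z^-,\qquad |z^+|=|z|\cos\theta,\qquad |z^-|=|z|\sin\theta .
$$

The *post-collisional velocities* are $v'=a+z^+=v-z^-$ and $a'=a+z^-$. The angle $\theta$ is half the deviation angle and, after the usual symmetrization, lies in $(0,\pi/4]$. For fixed $\theta$, the vector $z^+$ runs over a circle, parametrized by the azimuth $\varphi$. Finally, $d\Omega:=\beta(d\theta)\,d\varphi/2\pi$, where the measure $\beta$ is the *angular kernel*. The integration in $\varphi$ is always performed first. See [21] for the physical background.

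*We work under either of two conditions on the kernel.* The first is that $\beta$ has a density and that, for some $s\in(0,1)$,

$$
\sup_\theta\theta^{1+2s}\beta(\theta)<\infty,\qquad \liminf_{\theta\to0}\theta^{1+2s}\beta(\theta)>0,\qquad \max\{-3,-\tfrac32-2s\}<\gamma\le1. \tag{2}
$$

This covers every repulsive force proportional to $r^{-n}$ with $n>2$, for which $s=1/(n-1)$ and $\gamma=1-4s$. The second condition describes *Maxwellian molecules* with an almost arbitrary angular measure:

$$
\gamma=0,\qquad \int\theta^\alpha\,\beta(d\theta)<\infty\quad\text{for some }\alpha\in(0,2). \tag{3}
$$

We now specify the solutions. Write $\langle v\rangle:=(1+|v|^2)^{1/2}$ and $\|h\|_k:=\|\langle v\rangle^kh\|_{L^2}$, and let $\mathcal S$ be the Schwartz space. A *regular solution* on an interval $J$ is a solution of (1) which belongs to $C^\infty(J;\mathcal S)$ and consists of probability densities. Since $Q$ maps $\mathcal S\times\mathcal S$ continuously into $\mathcal S$, a solution which is locally bounded in $\mathcal S$ is regular. For hard potentials, weak solutions are regular at positive times [3]. For soft potentials, rapidly decreasing data generate regular solutions; see [3, 17] and the references there.

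When $\gamma=0$, Bobylev's identity [7] turns (1) into an equation for characteristic functions,

$$
\partial_t\phi(t,\xi)=\int[\phi(t,\xi^+)\phi(t,\xi^-)-\phi(t,\xi)]\,d\Omega . \tag{4}
$$

Given $p\in(\alpha,2]$ and $E>0$, a *solution of class* $(p,E)$ is a jointly continuous family of characteristic functions which satisfies (4) and $|1-\phi(t,\xi)|\le E|\xi|^p$. Centred solutions of finite energy correspond to $p=2$. Smaller values of $p$ admit the infinite-energy solutions of [8, 19].

This paper deals with the *backward uniqueness problem*: can two different initial states evolve into the same state in finite time? For a bounded kernel they cannot, because (1) is then an ordinary differential equation in $L^1$. Without cutoff, the equation is a nonlinear fractional diffusion with unbounded coefficients, and to our knowledge the answer was available only in special classes. For Maxwellian molecules it follows from the closed moment equations [16] when the solutions are determined by their moments, and from the spectral expansion of [12] near equilibrium. For mild singularities and data in Gevrey classes there is Ukai's Cauchy–Kovalevskaya theory [20].

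Analyticity in time has been proved for the homogeneous Landau equation near equilibrium [9, 23]. For the Boltzmann equation, the related results that we know concern Gevrey smoothing in velocity, such as [6], or solutions close to a Maxwellian [10, 12].

The classical theorems on backward uniqueness [1, 18] do not apply directly. At large velocities $Q(f,\cdot)$ slows particles down by one-sided jumps of $\log|v|$, and the skew part of this operator has the same order as its symmetric part. A proof of analyticity, in turn, needs upper and lower bounds for $Q$ in one and the same norm. In the polynomially weighted estimates known to us [4, 13, 14, 15], the upper bound for three different arguments requires a stronger weight than the lower bound provides. We remove this loss by adding a fractional derivative along dilations to the norm, and obtain the first main result.

**Theorem 1.1.** *Assume (2). There is $k_0$, depending only on the kernel, with the following property. Let $k\ge k_0$, let $\mathcal F$ be a set of probability densities which is bounded in $\mathcal S$, and let $f,g$ be regular solutions on $[0,T]$ with values in $\mathcal F$. Then:*

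*i) $f$ is real analytic on $(0,T]$ with respect to $\|\cdot\|_k$. More precisely,*

$$
\|\partial_t^nf(t)\|_k\le C^{n+1}\,n!\,t^{-n}\qquad(n\ge0,\ 0<t\le T).
$$

*ii) If $f(T)=g(T)$, then $f=g$ on $[0,T]$.*

*iii) For $0<t_0<t_1<T$ there are $C,\kappa>0$ such that*

$$
\|f(t_0)-g(t_0)\|_k\le C\,\|f(t_1)-g(t_1)\|_k^{\kappa}.
$$

*The constants depend on $f$ and $g$ only through $\mathcal F$.*

Any two regular solutions on $[0,T]$ take values in such a set $\mathcal F$, so no smallness is involved.

Under (3) the solutions may have no smoothness and few moments, and a different argument is required. It gives a conclusion which is local in frequency.

**Theorem 1.2.** *Assume (3), and let $\phi,\psi$ be solutions of class $(p,E)$ on $[0,T]$.*

*i) For $0<t_0<T$ and $0<R'<R$ there are $C,\kappa>0$, independent of $\phi$ and $\psi$ within this class, such that*

$$
\sup_{t_0\le t\le T}\ \sup_{|\xi|\le R'}|\phi(t,\xi)-\psi(t,\xi)|\le C\sup_{|\xi|\le R}|\phi(T,\xi)-\psi(T,\xi)|^{\kappa}.
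$$

*ii) If $\phi(T,\xi)=\psi(T,\xi)$ for $|\xi|\le R$, then $\phi(t,\xi)=\psi(t,\xi)$ for $|\xi|\le R$ and every $t\in[0,T]$.*

Section 2 contains the proofs of the two theorems. Section 3 applies them to weak solutions and to the approach to equilibrium. We do not treat spatially inhomogeneous gases, nor soft potentials with only finitely many moments.

## 2 Proof of the main results

Subsection 2.1 freezes the collision partner. The collision operator then becomes a convolution over the rotations and dilations about the partner, and can be diagonalized. Subsection 2.2 compares the norms attached to different partners. Subsection 2.3 derives matching upper and lower bounds for $Q$, and Subsection 2.4 proves Theorem 1.1. In these four subsections (2) is assumed and the functions of $v$ are real. Subsections 2.5 and 2.6, which assume (3), prove Theorem 1.2.

The letters $c,C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cX\le Y\le CX$. The mean over the azimuth is denoted by $\mathsf E_\varphi$.

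### 2.1 Collisions with a fixed partner

Polar coordinates show that, for $\Phi\ge0$ and real $\nu$,

$$
\int|z|^\nu\,\mathsf E_\varphi\Phi(z^+)\,dz=(\cos\theta)^{-3-\nu}\int|z|^\nu\Phi\,dz,\qquad 
\int\mathsf E_\varphi\Phi(z^-)\,dz=(\sin\theta)^{-3}\int\Phi\,dz. \tag{5}
$$

We also use the identity $\mathsf E_\varphi z^-=z\sin^2\theta$ and the standard weak form

$$
\int Q(u,h)\,w\,dv=\iiint u(a)h(v)|z|^\gamma\,[w(v')-w(v)]\,d\Omega\,dv\,da\qquad(u,h,w\in\mathcal S). \tag{6}
$$

Fix $a\in\mathbb R^3$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^3)$. With $Y_{lm}$ the orthonormal spherical harmonics, the transformation

$$
\Psi\mapsto\Psi^a_{lm}(\omega):=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\int_{S^2}e^{(3/2-i\omega)r}\,\Psi(a+e^r\sigma)\,\overline{Y_{lm}(\sigma)}\,d\sigma\,dr
$$

is unitary on $L^2(\mathbb R^3)$. Put

$$
\lambda:=(1+l^2+|\omega|)^{1/2},\qquad \|\Psi\|_{(a)}^2:=\sum_{l,m}\int\lambda^{2s}\,|\Psi^a_{lm}(\omega)|^2\,d\omega .
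$$

This norm counts $s$ derivatives along the rotations about $a$, and $s/2$ derivatives along the dilations.

Set $\rho=\rho(\theta):=-\log\cos\theta$, so that $\rho\asymp\theta^2$. By the Funk–Hecke formula, the transformation turns the operator $\Psi\mapsto\mathsf E_\varphi\Psi(v')$ into multiplication by

$$
e^{(3/2-i\omega)\rho}\,P_l(\cos\theta),
$$

where $P_l$ is the Legendre polynomial. This is the computation by which Bobylev [7] diagonalizes the linearization of (4), here carried out in velocity space.

We need a second family of maps with the same structure. For $e\in S^2$, let $\mathrm R_{e,\theta}$ be the rotation of angle $\theta$ about $e$, and set

$$
\mathrm G:=\cos\theta\ \mathrm R_{e,\theta},\qquad G_a(v):=a+\mathrm G(v-a),\qquad d\Sigma:=\beta(d\theta)\,\frac{de}{4\pi}.
$$

By Schur's lemma, the mean over $e$ of $\Psi\mapsto\Psi\circ G_a$ becomes multiplication by $e^{(3/2-i\omega)\rho}\tau_l(\theta)$, where $\tau_l(\theta):=(2l+1)^{-1}\sum_{|m|\le l}\cos m\theta$.

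**Lemma 2.1.** *Let $x_l(\theta)$ be either $P_l(\cos\theta)$ or $\tau_l(\theta)$, and let $\mu$ be real. Then*

$$
\int\big|1-e^{(\mu-i\omega)\rho}x_l\big|\,\beta(d\theta)\le C_\mu\lambda^{2s},\qquad 
1+\int(1-x_l\cos\omega\rho)\,\beta(d\theta)\asymp\lambda^{2s}.
$$

*Proof*: In both cases $x_l(\theta)=\mathsf E\cos(N\theta)$ for a random integer $N$ with $|N|\le l$ and $\mathsf EN^2\ge l^2/3$. This is clear for $\tau_l$. For $P_l$ it follows from the classical formula

$$
P_l(\cos\theta)=4^{-l}\sum_{j=0}^l\binom{2j}{j}\binom{2l-2j}{l-j}\cos(l-2j)\theta
$$

and from $P_l'(1)=l(l+1)/2$. Both integrands are therefore at most $C\min\{1,\lambda^2\theta^2\}$, which gives the upper bounds.

For the lower bound, the integrand is nonnegative, and we keep only $\theta\le\delta/\lambda$ with $\delta$ small and fixed. There $x_l\ge1/2$, and

$$
1-x_l\cos\omega\rho=(1-x_l)+x_l(1-\cos\omega\rho)\ge c\,(l^2\theta^2+\omega^2\theta^4).
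$$

The integral is thus at least $c\lambda^{2s}(l^2\lambda^{-2}+\omega^2\lambda^{-4})$. The last factor is at least $1/16$ when $\lambda^2\ge2$, and the case $\lambda^2<2$ is trivial. $\square$

For $\Phi\in\mathcal S$ write $\Phi':=\Phi(v')$, and define

$$
N_a(\Phi)^2:=\int|z|^\gamma\Phi^2\,dv+\iint|z|^\gamma(\Phi'-\Phi)^2\,d\Omega\,dv .
$$

**Proposition 2.2.** *For $\Phi,H\in\mathcal S$ and $\Psi\in L^2$, with constants independent of $a$,*

$$
N_a(\Phi)\asymp\big\||z|^{\gamma/2}\Phi\big\|_{(a)}, \tag{7}
$$

$$
\Big|\iint|z|^\gamma H\,(\Phi'-\Phi)\,d\Omega\,dv\Big|\le C\,N_a(H)\,N_a(\Phi), \tag{8}
$$

$$
\|\Psi\|_{(a)}^2\asymp\|\Psi\|^2+\int\|\Psi\circ G_a-\Psi\|^2\,d\Sigma . \tag{9}
$$

*Proof*: Since $\gamma>-3$, the function $Z:=|z|^{\gamma/2}\Phi$ belongs to $L^2$. Moreover $|z|^{\gamma/2}\Phi'=e^{\gamma\rho/2}Z(v')$. Put $\mu:=(3+\gamma)/2$. Expanding the square and using (5), we find

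$$
\int|z|^\gamma\,\mathsf E_\varphi(\Phi'-\Phi)^2\,dv=\sum_{l,m}\int\Big[(e^{\mu\rho}-1)^2+2e^{\mu\rho}\big(1-P_l(\cos\theta)\cos\omega\rho\big)\Big]\,|Z^a_{lm}|^2\,d\omega .
$$

Integration against $\beta$ and Lemma 2.1 give (7). The same computation with $\mu=3/2$ and $\tau_l$ gives (9).

The integral in (8) is the pairing of $|z|^{\gamma/2}H$ with $Z$ through the multiplier $\int(e^{(\mu-i\omega)\rho}P_l(\cos\theta)-1)\,\beta(d\theta)$. Its modulus is at most $C\lambda^{2s}$, so (8) follows from the Cauchy–Schwarz inequality and (7). $\square$

### 2.2 Change of the partner

The advantage of (9) is that the maps $G_a$ are affine, so that their dependence on $a$ is explicit.

**Lemma 2.3.** *Let $\Psi\in L^2$, and let $e_1,e_2$ be orthonormal vectors.*

*i) If $m$ is a $C^1$ function with $|m(v)|+|v-a||\nabla m(v)|\le K$, then $\|m\Psi\|_{(a)}\le CK\|\Psi\|_{(a)}$.*

*ii) For all $a,b$, one has $\|\Psi\|_{(a)}\le C\|\Psi\|_{(b)}+C\langle a-b\rangle\|\Psi\|_{H^s}$.*

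*iii) For $\delta>0$, one has $\|\Psi\|_{H^s}\le C_\delta\big(\|\Psi\|_{(a)}+\|\Psi\|_{(a+\delta e_1)}+\|\Psi\|_{(a+\delta e_2)}\big)$.*

*Proof*: As $\theta$ varies, the point $G_a(v)$ moves with speed at most $|z|$ and stays at distance at least $|z|/\sqrt2$ from $a$. Hence $|I-\mathrm G|\le\theta$ and $|m\circ G_a-m|\le\sqrt2K\theta$. Together with (9), this proves i).

Next, $G_a(v)-G_b(v)=(I-\mathrm G)(a-b)$ does not depend on $v$. By Plancherel's theorem,

$$
\int\|\Psi\circ G_a-\Psi\circ G_b\|^2\,d\Sigma\asymp\int J_{a-b}(\xi)\,|\hat\Psi(\xi)|^2\,d\xi,\qquad J_y(\xi):=\int\big|e^{i\xi\cdot(I-\mathrm G)y}-1\big|^2\,d\Sigma. \tag{10}
$$

Since $J_y(\xi)\le C(|y||\xi|)^{2s}$, point ii) follows from (9) and the triangle inequality.

For iii), note that $(I-\mathrm G)y=-\theta\,e\wedge y+O(\theta^2|y|)$ and that $|\xi\wedge e_1|^2+|\xi\wedge e_2|^2\ge|\xi|^2$. If $\delta|\xi|$ is large and $\theta\le1/(\delta|\xi|)$, it follows that

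$$
\sum_{j=1,2}\int_{S^2}\big|e^{i\delta\xi\cdot(I-\mathrm G)e_j}-1\big|^2\,de\ge c\,\theta^2\delta^2|\xi|^2 .
$$

Therefore $J_{\delta e_1}(\xi)+J_{\delta e_2}(\xi)\ge c(\delta|\xi|)^{2s}$ for large $\delta|\xi|$. Now apply (10) and (9). $\square$

The norm suited to the collision operator is

$$
[\Phi]^2:=\|\langle v\rangle^{\gamma/2}\Phi\|_{(0)}^2+\|\langle v\rangle^{\gamma/2}\Phi\|_{H^s}^2 .
$$

It dominates $\|\Phi\|_{\gamma/2}$, and (9) shows that it is continuous on $\mathcal S$. The localization used in point ii) below follows [2, 3].

**Proposition 2.4.** *Let $\Phi\in\mathcal S$.*

*i) For every $u\in\mathcal S$, $\ \int|u(a)|\langle a\rangle^2N_a(\Phi)^2\,da\le C\|u\|_{11}[\Phi]^2$.*

*ii) If $\mathcal F$ is as in Theorem 1.1 and $f\in\mathcal F$, then $[\Phi]^2\le C_{\mathcal F}\int f(a)N_a(\Phi)^2\,da$.*

*Proof*: Put $\Psi:=\langle v\rangle^{\gamma/2}\Phi$. To prove i), split the two integrals defining $N_a(\Phi)^2$ at $|z|=1$.

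*The region $|z|>1$.* Let $\chi$ be a smooth function of $z$, equal to $0$ for $|z|\le1/4$ and to $1$ for $|z|\ge1/2$. Since $|z^+|\ge|z|/\sqrt2$, this region contributes at most $N_a(\chi\Phi)^2$. The function $m:=\chi|z|^{\gamma/2}\langle v\rangle^{-\gamma/2}$ satisfies the hypothesis of Lemma 2.3 i) with $K=C\langle a\rangle^{5/2}$. By (7) and Lemma 2.3 ii),

$$
N_a(\chi\Phi)^2\le C\langle a\rangle^5\|\Psi\|_{(a)}^2\le C\langle a\rangle^7[\Phi]^2 .
$$

It remains to note that $\int|u|\langle a\rangle^9da\le C\|u\|_{11}$.

*The first integral on $|z|\le1$.* Here $\langle a\rangle\asymp\langle v\rangle$. After integration in $a$, the contribution is at most $C\int V\Psi^2dv$, where

$$
V:=(\langle\cdot\rangle^5|u|)*(|\cdot|^\gamma\mathbf 1_{\{|\cdot|\le1\}}).
$$

Let $s':=\min\{s,3/4\}$. By (2), the second factor of the convolution belongs to $L^{6/(3+4s')}$. Young's inequality gives $\|V\|_{L^{3/(2s')}}\le C\|u\|_5$. Hölder's inequality and the embedding $H^{s'}\subset L^{6/(3-2s')}$ then bound the contribution by $C\|u\|_5\|\Psi\|_{H^s}^2$.

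*The second integral on $|z|\le1$.* Set

$$
\Gamma_r(v):=r^{-3}\int_{|x-v|\le r}|\Phi(x)-\Phi(v)|^2dx,\qquad \Gamma(v):=\int_{|x-v|\le3}\frac{|\Phi(x)-\Phi(v)|^2}{|x-v|^{3+2s}}\,dx .
$$

The ball of centre $v$ and radius $\theta|z|$ lies in the ball of centre $v'$ and radius $3\theta|z^+|$. Comparing $\Phi(v)$ and $\Phi(v')$ with the values of $\Phi$ on the former ball, we get

$$
(\Phi'-\Phi)^2\le C\,\Gamma_{3\theta|z|}(v)+C\,\Gamma_{3\theta|z^+|}(v').
$$

By (5), the integral of the second term against $|z|^\gamma\mathbf 1_{\{|z|\le1\}}\,dv\,d\varphi$ is at most a constant times that of the first. Moreover, $\int\Gamma_{3\theta|z|}(v)\,\beta(d\theta)\le C|z|^{2s}\Gamma(v)$ by Fubini's theorem. The contribution is therefore at most

$$
C\int\Gamma(v)\int_{|z|\le1}|u(a)|\langle a\rangle^2|z|^{\gamma+2s}\,da\,dv\le C\|u\|_5\int\langle v\rangle^\gamma\,\Gamma(v)\,dv,
$$

where we used the Cauchy–Schwarz inequality and $\gamma+2s>-3/2$. For $|x-v|\le3$,

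$$
\langle v\rangle^{\gamma/2}|\Phi(x)-\Phi(v)|\le|\Psi(x)-\Psi(v)|+C|x-v||\Psi(x)| .
$$

So the last integral is at most $C\|\Psi\|_{H^s}^2$, and i) is proved.

As to ii), the densities in $\mathcal F$ have half of their mass in a fixed ball and are uniformly Lipschitz. Hence there are $c,\delta>0$ such that each $f\in\mathcal F$ exceeds $c$ on two balls $B_1,B_2$ of radius $2\delta$, whose centres $a_1,a_2$ lie in a fixed bounded set and satisfy $|a_1-a_2|=8\delta$.

Let $\chi_2$ be a translate of a fixed smooth function, equal to $1$ for $|v-a_1|\le3\delta$ and to $0$ for $|v-a_1|\ge4\delta$. Put $\chi_1:=1-\chi_2$. Then $\chi_j$ vanishes within distance $\delta$ of $B_j$. For $a\in B_j$, Lemma 2.3 i) applies to $m:=\chi_j\langle v\rangle^{\gamma/2}|z|^{-\gamma/2}$, and (7) gives $\|\chi_j\Psi\|_{(a)}\le CN_a(\Phi)$. By Lemma 2.3 ii) and iii),

$$
[\chi_j\Phi]^2\le C\big(N_a(\Phi)^2+N_{a+\delta e_1}(\Phi)^2+N_{a+\delta e_2}(\Phi)^2\big)\qquad\text{for }|a-a_j|<\delta .
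$$

Integrate over these values of $a$, use $f\ge c$ on $B_j$, and sum over $j$. $\square$

### 2.3 The $Q$ operator in weighted spaces

For $k\ge11$, put $W:=\langle v\rangle^k$ and $(h,w)_k:=\int hwW^2dv$. A large polynomial weight makes the contribution of very fast partners small, a mechanism also used in [4, 15].

**Proposition 2.5.** *There are numbers $\varepsilon_k\to0$ such that, for $u,h,w\in\mathcal S$,*

$$
|(Q(u,h),w)_k|\le C_k\|u\|_{11}[Wh]\,[Ww]+\varepsilon_k\|h\|_{L^1}\|u\|_{k+\gamma/2}\|w\|_{k+\gamma/2}.
$$

*Proof*: Put $H:=Wh$, $\Phi:=Ww$ and $X:=W(v')/W(v)$. By (6),

$$
(Q(u,h),w)_k=\iiint u(a)|z|^\gamma H\,(X\Phi'-\Phi)\,d\Omega\,dv\,da. \tag{11}
$$

The set $D:=\{|z|\sin\theta\le10\langle v\rangle\}$ does not depend on $\varphi$. Write

$$
X\Phi'-\Phi=(\Phi'-\Phi)+(X-1)\mathbf 1_D(\Phi'-\Phi)+(X-1)\mathbf 1_D\Phi+(X-1)\mathbf 1_{D^c}\Phi'. \tag{12}
$$

On $D$ we have $\langle x\rangle\le11\langle v\rangle$ for $x$ on the segment $[v,v']$. Also, $|z|\le\langle a\rangle\langle v\rangle$ everywhere. Taylor's formula for $W$, together with $\mathsf E_\varphi z^-=z\sin^2\theta$, gives

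$$
|X-1|\le C_k\theta\langle a\rangle,\qquad|\mathsf E_\varphi(X-1)|\le C_k\theta^2\langle a\rangle^2\qquad\text{on }D.
$$

Use (8) for the first term of (12), and these two bounds with the Cauchy–Schwarz inequality for the second and third. Together they contribute at most

$$
C_k\int|u(a)|\langle a\rangle^2N_a(H)N_a(\Phi)\,da\le C_k\|u\|_{11}[H][\Phi],
$$

by Proposition 2.4 i).

On $D^c$ we have $\langle v\rangle<|z^-|/10$. Hence both $\langle v'\rangle/|z^-|$ and $\langle a\rangle/|z|$ lie between $9/10$ and $11/10$. In particular $X\ge1$, and

$$
|H(X-1)|\le|h(v)|\,\big(\tfrac{11}9\sin\theta\big)^k\langle a\rangle^k,\qquad 
|z|^\gamma\le C\theta^{-1/2}\langle a\rangle^{\gamma/2}\langle v'\rangle^{\gamma/2},
$$

with $C$ independent of $k$. For fixed $v$ and $\theta$, apply the Cauchy–Schwarz inequality in $(a,\varphi)$ and the second identity in (5), recalling that $v'=v-z^-$. The last term of (12) then gives the second term of the statement, with

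$$
\varepsilon_k:=C\int\big(\tfrac{11}9\sin\theta\big)^k\theta^{-2}\,\beta(d\theta).
$$

Since $\frac{11}9\sin\frac\pi4<1$, dominated convergence shows that $\varepsilon_k\to0$. $\square$

**Proposition 2.6.** *There is $k_0\ge11$, depending only on the kernel, such that for $k\ge k_0$, $f,g\in\mathcal F$ and $h\in\mathcal S$,*

$$
(Q(f,h)+Q(h,g),h)_k\le-c\,[Wh]^2+C\|h\|_k^2 .
$$

*The constants depend only on $k$, $\mathcal F$ and the kernel.*

*Proof*: Keep the notation $H$ and $X$. From

$$
H(XH'-H)=\tfrac12(H'^2-H^2)-\tfrac12(H'-H)^2+(X-1)H(H'-H)+(X-1)H^2
$$

and Young's inequality for the third term, we get

$$
H(XH'-H)\le\tfrac12(H'^2-H^2)-\tfrac14(H'-H)^2+(X^2-X)H^2 .
$$

Insert this in (11), and evaluate the first term by (5). The result is

$$
(Q(f,h),h)_k\le-\frac14\int f(a)N_a(H)^2\,da+\int\langle v\rangle^\gamma m_f(v)H^2\,dv, \tag{13}
$$

where

$$
m_f(v):=\langle v\rangle^{-\gamma}\int f(a)|z|^\gamma\Big\{c_\gamma+\int(X^2-X)\,d\Omega\Big\}da,\qquad 
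c_\gamma:=\frac14+\frac12\int\big((\cos\theta)^{-3-\gamma}-1\big)\beta(d\theta).
$$

On the segment $[v,v']$ one always has $\langle x\rangle\le2\langle a\rangle\langle v\rangle$. Taylor's formula for $W$ and $W^2$ therefore gives

$$
|\mathsf E_\varphi(X^2-X)|\le C_k\theta^2\langle a\rangle^{2k}. \tag{14}
$$

As $\gamma>-3$, the functions $m_f$ are bounded, uniformly in $f\in\mathcal F$.

Set $d_k:=\int\cos^k\theta\,(1-\cos^k\theta)\,\beta(d\theta)$. The range $k^{-1/2}\le\theta\le2k^{-1/2}$ shows that $d_k\ge ck^s$ for large $k$. Choose $k_0$ so that $d_k\ge c_\gamma+2$ and $\varepsilon_k\le1$ for $k\ge k_0$. We claim that

$$
\langle v\rangle^\gamma\,(m_f(v)+1)\le C. \tag{15}
$$

This is immediate if $\gamma\le0$. Suppose $\gamma>0$ and let $|v|\to\infty$. Then $X\to\cos^k\theta$ and $|z|/\langle v\rangle\to1$, uniformly in the angles and for $a$ in bounded sets. By (14) and dominated convergence, $m_f(v)\to c_\gamma-d_k\le-2$, uniformly in $f\in\mathcal F$. The left-hand side of (15) is thus negative outside a fixed ball, and the claim follows.

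Now (13), (15) and Proposition 2.4 ii) yield

$$
(Q(f,h),h)_k\le-c[H]^2-\|h\|_{k+\gamma/2}^2+C\|h\|_k^2 .
$$

Since $\|g\|_{L^1}=1$ and $[Wg]\le C$, Proposition 2.5 gives

$$
(Q(h,g),h)_k\le C\|h\|_k[H]+\|h\|_{k+\gamma/2}^2 .
$$

Add the two inequalities and apply Young's inequality. $\square$

### 2.4 Proof of Theorem 1.1

The argument is a power series form of the time dilation device used for parabolic equations in [5]. Put $f_n:=t^n\partial_t^nf/n!$. For $n\ge1$ we have $f_n(0)=0$, and Leibniz's rule gives

$$
\partial_tf_n=Q(f,f_n)+Q(f_n,f)+\sum_{j=1}^{n-1}Q(f_j,f_{n-j})+\sum_{j=0}^{n-1}Q(f_j,f_{n-1-j}). \tag{16}
$$

Since $f$ is regular, the numbers

$$
A_n:=\Big(\sup_{[0,T]}\|f_n\|_k^2+\int_0^T[Wf_n]^2\,dt\Big)^{1/2}
$$

are finite. Proposition 2.5 implies

$$
|(Q(u,h),w)_k|\le C\big(\|u\|_k[Wh]+[Wu]\|h\|_k\big)[Ww].
$$

Take the scalar product of (16) with $f_n$, and apply Proposition 2.6 to the first two terms. We obtain

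$$
\frac12\frac d{dt}\|f_n\|_k^2+c[Wf_n]^2\le C\|f_n\|_k^2+r_n(t)\,[Wf_n],
$$

where each term $Q(f_i,f_j)$ of the two sums contributes at most $CA_iA_j$ to the norm of $r_n$ in $L^2(0,T)$. By the inequalities of Young and Gronwall,

$$
A_n\le K\Big(\sum_{j=1}^{n-1}A_jA_{n-j}+\sum_{j=0}^{n-1}A_jA_{n-1-j}\Big), \tag{17}
$$

with $K$ independent of $n$.

Let $B_0\ge A_0$ be a bound depending only on $\mathcal F$, $k$, $T$ and the kernel. By the implicit function theorem, the equation

$$
B=K\big(B^2+x(B_0+B)^2\big)
$$

has a solution $B(x)=\sum_{n\ge1}B_nx^n$ which is holomorphic near $x=0$. The numbers $B_n$ satisfy (17) with equality. By induction, $A_n\le B_n\le C^{n+1}$, which proves i).

If $f(T)=g(T)$, repeated differentiation of (1) shows that all time derivatives of $f$ and $g$ agree at $T$. By i), the two solutions agree on a left neighbourhood of $T$. They then agree on $(0,T]$ by analyticity, and at $0$ by continuity. This proves ii).

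For iii), put $h:=f-g$. Then $\partial_th=Q(f,h)+Q(h,g)$, so Proposition 2.6 gives $\|h(t)\|_k\le C\|h(t_1)\|_k$ on $[t_1,T]$. By i), $h$ extends holomorphically to a fixed complex neighbourhood $\mathcal O$ of $[t_0,T]$, with a fixed bound. The function $\log\|h\|_k$ is subharmonic in $\mathcal O$. The two-constants theorem in $\mathcal O\setminus[t_1,T]$ gives iii), with $\kappa>0$ the harmonic measure of the slit $[t_1,T]$ at $t_0$. $\square$

### 2.5 The Fourier equation and its localization

From now on (3) is in force. Write $T_\theta\phi(\xi):=\mathsf E_\varphi\phi(\xi^+)$. The definition makes sense for every $\theta\in(0,\pi/2)$, and $\mathsf E_\varphi\phi(\xi^-)=T_{\pi/2-\theta}\phi(\xi)$. The next estimate is essentially contained in [19].

**Lemma 2.7.** *If $\phi$ is a characteristic function with $|1-\phi(\xi)|\le E|\xi|^p$, then $|T_\theta\phi(\xi)-\phi(\xi)|\le CE\,\theta^p|\xi|^p$ for $\theta\le\pi/4$.*

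*Proof*: Write $\xi^+=x+y$, with $x:=\xi\cos^2\theta$ and $|y|\le\theta|\xi|$. The vector $y$ changes sign when $\varphi$ increases by $\pi$, and

$$
|\phi(x+y)+\phi(x-y)-2\phi(x)|\le2(1-\operatorname{Re}\phi(y)).
$$

Hence $|T_\theta\phi(\xi)-\phi(x)|\le E\theta^p|\xi|^p$. Next, the Cauchy–Schwarz inequality for covariances gives

$$
|\phi(\xi)-\phi(x)\phi(\xi-x)|^2\le(1-|\phi(x)|^2)(1-|\phi(\xi-x)|^2)\le4E^2\theta^{2p}|\xi|^{2p}.
$$

Finally, $|\phi(\xi-x)-1|\le E\theta^{2p}|\xi|^p$. $\square$

It follows that a solution of class $(p,E)$ satisfies $|\partial_t\phi|\le C|\xi|^p$. It also satisfies $|\phi(t,\xi+y)-\phi(t,\xi)|^2\le2E|y|^p$. Such solutions are therefore uniformly Hölder continuous in $(t,\xi)$ on bounded sets.

Equation (4) is invariant under dilations of $\xi$. At the cost of changing $E$, we may assume $R'=e^{-d}$ and $R=e^d$ with $d>0$. Write $\xi=e^r\sigma$. For the rest of this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to the complex Hilbert space

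$$
\mathcal H:=L^2(\mathbb R\times S^2,\,dr\,d\sigma).
$$

On $\mathcal H$, the operator $T_\theta$ is the substitution $r\mapsto r-\rho$, followed by multiplication by $P_l(\cos\theta)$ on the harmonics of degree $l$. Thus *the operators $T_\theta$ are positivity preserving contractions, and they commute with each other and with their adjoints.*

Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ for $r\le0$ and to $0$ for $r\ge d$. Define

$$
h:=\phi-\psi,\qquad u:=e^{-\alpha r}\chi h,\qquad \mathcal Lu:=\int(\cos^\alpha\theta\;T_\theta u-u)\,\beta(d\theta).
$$

By Lemma 2.7, and since $\rho<1$,

$$
|u|+|\partial_tu|+\theta^{-p}\,|\cos^\alpha\theta\;T_\theta u-u|\le Ce^{(p-\alpha)r}\mathbf 1_{\{r\le d+1\}}. \tag{18}
$$

The right-hand side belongs to $\mathcal H$ because $p>\alpha$. So $u$, $\partial_tu$ and $\mathcal Lu$ are bounded in $\mathcal H$.

**Lemma 2.8.** *Pointwise on $[0,T]\times\mathbb R\times S^2$,*

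$$
|\partial_tu-\mathcal Lu|\le C\int\theta^\alpha\big(T_\theta|u|+T_{\pi/2-\theta}|u|\big)\,\beta(d\theta)+C\,\mathbf 1_{[0,d+1]}(r).
$$

*Proof*: Subtracting the equations for $\phi$ and $\psi$ gives

$$
\partial_th=\int\Big\{[h(\xi^+)-h(\xi)]+h(\xi^+)[\phi(\xi^-)-1]+\psi(\xi^+)h(\xi^-)\Big\}\,d\Omega .
$$

Multiply by $e^{-\alpha r}\chi(r)$. The first term becomes

$$
\mathcal Lu+e^{-\alpha r}\int[\chi(r)-\chi(r-\rho)]\,T_\theta h\,\beta(d\theta),
$$

and the last summand is bounded and vanishes outside $0\le r\le d+1$. Since $\chi$ is nonincreasing, the integrands of the other two terms are bounded by $Ee^{pd}\theta^p|u(\xi^+)|$ and $\theta^\alpha|u(\xi^-)|$, respectively. $\square$

### 2.6 Proof of Theorem 1.2

We use the commutator form of the logarithmic convexity method, as in [1, 11], with a weight whose slope in $r$ grows linearly in time. The point is that a slope of order $q$ can be reached at a cost $e^{\varepsilon q}$, with $\varepsilon$ as small as we wish.

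For $L\ge d$ and $q\ge1$, and a nondecreasing $C^2$ function $\Theta$ to be chosen, put

$$
\eta(r):=-L\tanh(r/L),\qquad w(t,r):=\Theta(t)+qt\,\eta(r),
$$

$$
U:=e^wu,\qquad F:=e^w(\partial_tu-\mathcal Lu).
$$

The function $\eta$ is decreasing and is nonpositive for $r\ge0$. It satisfies $|\eta|\le L$, $|\eta'|\le1$ and $|\eta''|\le1/L$. Since $T_\theta$ evaluates a function at smaller values of $r$, we have $e^wT_\theta|u|\le T_\theta|U|$ for every $\theta\in(0,\pi/2)$. Lemma 2.8 therefore gives

$$
\|F\|^2\le M\|U\|^2+Me^{2\Theta(T)}, \tag{19}
$$

with $M$ independent of $q$, $L$ and $\Theta$.

The function $U$ solves $\partial_tU=\mathcal GU+F$, where

$$
\mathcal G:=\Theta'+q\eta+\mathcal K,\qquad \mathcal K:=\int(m_\theta T_\theta-1)\,\beta(d\theta),
$$

$$
m_\theta(t,r):=\cos^\alpha\theta\;e^{-qt\,y_\theta(r)},\qquad y_\theta(r):=\eta(r-\rho)-\eta(r)\in[0,\rho].
$$

To deal with bounded operators only, restrict the integral in $\mathcal K$ to $\theta>\delta$ for the moment, and add the omitted part to $F$. Call the new remainder $F_\delta$. By (18) and the boundedness of $w$, we have $F_\delta\to F$ in $\mathcal H$ as $\delta\to0$, uniformly in $t$.

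Let $S$ and $A$ be the self-adjoint and skew-adjoint parts of $\mathcal G$, and let a dot denote $\partial_t$. Then

$$
\begin{aligned}
\frac d{dt}(SU,U)&=\big((\dot S+[S,A])U,U\big)+2\|SU\|^2+2\operatorname{Re}(SU,F_\delta)\\
&\ge\big((\dot S+[S,A])U,U\big)-\tfrac12\|F_\delta\|^2 .
\end{aligned} \tag{20}
$$

A direct computation gives $[q\eta,\mathcal K]=\dot{\mathcal K}=-q\int y_\theta m_\theta T_\theta\,\beta(d\theta)$. Hence

$$
\dot S+[S,A]=\Theta''+\dot{\mathcal K}+\dot{\mathcal K}^*+\tfrac12[\mathcal K^*,\mathcal K]. \tag{21}
$$

We estimate the last three terms uniformly in $\delta$. Put

$$
b:=\int\rho\,\beta(d\theta),\qquad \zeta(x):=\int\min\{\rho,1/x\}\,\beta(d\theta),\qquad\zeta(0):=b.
$$

By dominated convergence, $\zeta$ is continuous and $\zeta(x)\to0$ as $x\to\infty$. Since $y_\theta m_\theta\le\min\{\rho,1/(qt)\}$,

$$
\|\dot{\mathcal K}\|\le q\,\zeta(qt).
$$

For two angles $\theta$ and $\vartheta$, the commutation of $T_\theta$ with $T_\vartheta^*$ yields

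$$
[T_\vartheta^*m_\vartheta,\,m_\theta T_\theta]=[T_\vartheta^*,m_\theta]\,m_\vartheta T_\theta+m_\theta T_\vartheta^*\,[m_\vartheta,T_\theta].
$$

We have $0\le m_\theta\le1$ and $|\partial_rm_\theta|\le qT\rho(\theta)/L$. So each of the two terms has norm at most $qT\rho(\theta)\rho(\vartheta)/L$, and

$$
\tfrac12\big\|[\mathcal K^*,\mathcal K]\big\|\le qTb^2/L .
$$

Now define $\Theta$ by

$$
\Theta(0)=\Theta'(0)=0,\qquad \Theta''(t)=2q\,\zeta(qt)+qTb^2/L+M+1 .
$$

With this choice the operator (21) is at least $M+1$. Integrate (20) over $[0,T]$, let $\delta\to0$, and use (19). We obtain

$$
\int_0^T\|U\|^2dt\le MTe^{2\Theta(T)}+|(\mathcal GU,U)|_{t=0}+|(\mathcal GU,U)|_{t=T}. \tag{22}
$$

Observe that

$$
\Theta(T)\le T\Theta'(T)=2T\int_0^{qT}\zeta(x)\,dx+\frac{qT^3b^2}L+(M+1)T^2,
$$

and that the integral is $o(q)$ as $q\to\infty$. Fix $L\ge d$ so large that $T^3b^2/L<t_0d/8$. Then, for all $q\ge1$,

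$$
\Theta(T)\le qt_0d/8+C,\qquad \Theta'(T)\le Cq .
$$

Since $\mathcal GU=e^w(\Theta'u+q\eta u+\mathcal Lu)$, the bound (18) shows that the two boundary terms in (22) are at most $Cq$ and $Cq\,e^{2\Theta(T)+2qTL}\|u(T)\|$, respectively.

On the other hand, let $r\le-d$ and $t\ge t_0$. Then $\eta\ge d/2$, so $e^{2w}\ge e^{qt_0d}$. Moreover $|u|^2\,dr\,d\sigma\ge|h|^2\,d\xi$ in this region. Therefore (22) implies, for every $q\ge1$,

$$
I:=\int_{t_0}^T\int_{|\xi|\le R'}|h|^2\,d\xi\,dt\le C\big(e^{-qt_0d/2}+e^{2qTL}\|u(T)\|\big).
$$

Optimizing in $q$ gives $I\le C\|u(T)\|^{\kappa_1}$ for some $\kappa_1>0$.

It remains to pass to uniform norms. Let $\Delta:=\sup_{|\xi|\le R}|h(T,\xi)|$, and fix $\nu\in(\alpha/p,1)$. For $|\xi|\le R$ we have $|h(T,\xi)|\le\Delta^{1-\nu}(2E|\xi|^p)^\nu$, whence $\|u(T)\|\le C\Delta^{1-\nu}$. Finally, $h$ is uniformly Hölder continuous on the convex body $[t_0,T]\times\{|\xi|\le R'\}$. Its supremum there is thus at most $CI^{\kappa_2}$ for some $\kappa_2>0$. This proves i).

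Point ii) follows from i) and continuity, by letting $R'\uparrow R$ and $t_0\downarrow0$. $\square$

## 3 Backward uniqueness for weak solutions

We conclude by passing to solutions which are not assumed to be smooth. Under (2), *weak solution* is meant in the sense of Definition 1.1 in [3]. It is a distributional solution of finite entropy, continuous in time in the sense of distributions, which conserves mass, momentum and energy. Its $H$-functional does not exceed the initial one, and its moment of order $2+\max\{\gamma,0\}$ is locally integrable in time. We normalize the mass to one. Under (3), a *measure solution of finite energy* is a weakly continuous family of probability measures, with constant momentum and constant finite energy, whose characteristic functions satisfy (4).

Two known facts are needed. Assume (2), and assume that $\theta^{1+2s}\beta(\theta)$ has a limit as $\theta\to0$, as it does for inverse power laws.

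- If $\gamma>\max\{-2s,-1\}$ and every moment of a weak solution is bounded on $[T_0,T_1]$, then the solution belongs to $L^\infty([t_0,T_1];\mathcal S)$ for each $t_0\in(T_0,T_1)$. This is Theorem 1.2 in [3].
- If $\gamma>0$, this moment condition holds for every weak solution and every $T_0>0$. See [22] and the discussion following that theorem in [3].

**Theorem 3.1.** *Let $f$ and $g$ be two solutions on $[0,T]$ in one of the following situations.*

*a) The kernel is as just described, $\gamma>0$, and $f,g$ are weak solutions.*

*b) The kernel is as just described, $\max\{-2s,-1\}<\gamma\le0$, and $f,g$ are weak solutions whose moments are locally bounded on $(0,T]$.*

*c) Condition (2) holds, and $f,g$ are regular on $(0,T]$ and weakly continuous at $0$.*

*d) Condition (3) holds, and $f,g$ are measure solutions of finite energy.*

*If $f(T)=g(T)$, then $f(t)=g(t)$ for every $t\in[0,T]$. In cases a)–c), the solutions and all their moments are real analytic functions of $t\in(0,T]$.*

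*Proof*: By the two facts above, cases a) and b) are contained in case c). In case c), apply Theorem 1.1 on $[\varepsilon,T]$ and let $\varepsilon\to0$. Equality at $t=0$ follows from weak continuity. Each moment is analytic because it is a continuous linear functional for $\|\cdot\|_k$ when $k$ is large.

In case d), the two solutions have the same mean at time $T$, and hence at all times. After a common translation of the velocities they are centred. Their characteristic functions are then of class $(2,E)$ for some $E$, and Theorem 1.2 ii) applies for every $R$. $\square$

The gas therefore loses none of its initial features in finite time.

**Proposition 3.2.** *Let $f$ be a solution in one of the situations of Theorem 3.1.*

*i) If $f(0)$ is not Maxwellian, then $f(T)$ is not Maxwellian.*

*ii) An isometry of $\mathbb R^3$ which leaves $f(T)$ invariant also leaves $f(0)$ invariant.*

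*Proof*: Maxwellian distributions are stationary solutions, and the image of a solution under an isometry of the velocity space is a solution of the same type. Apply Theorem 3.1 to $f$ and, respectively, to the stationary solution equal to $f(T)$ or to the image of $f$. $\square$
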